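\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\Cox{\hfill\Box}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\FF{{\cal F}}
\def\e{\varepsilon}
\def\s{\sigma}
\def\hb{\bar h}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{An entropy bound giving the exact weak recovery threshold of matrix completion at large fixed rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many entries of a random $n\times n$ matrix of rank $r$ must be seen before the other entries can be predicted better than by their mean. The entries are inner products of independent uniform unit vectors in $\R^r$, and each is revealed, without noise, with probability $d/n$. For every fixed $r$ above an absolute constant, prediction is possible as $n\to\infty$ if and only if $d>r$. Thus the Kesten-Stigum bound, which spectral methods attain, cannot be beaten by any estimator.

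For every $r\geq3$ the threshold lies between $r-1$ and $r$. The lower bounds hold for all rotation invariant factors. For Gaussian factors of large rank they place the threshold between $r$ and $r+2$.

The proof shows non-reconstruction for a sphere-valued Markov chain on a Poisson Galton-Watson tree. It combines a recursion for expected relative entropies with an inequality for the entropy of a random one-dimensional projection.
\end{abstract}

\noindent{\bf AMS subject classification:} 60K35, 15A83, 62B10, 94A17

\medskip
{\em Keywords:} Matrix completion, weak recovery, Kesten-Stigum bound, Galton-Watson tree, reconstruction problem, entropy of spherical marginals.

\section{Introduction}

The completion of a low-rank matrix from a random sample of its entries is studied in statistics, optimization, rigidity theory and statistical physics. An $n\times n$ matrix of rank $r$ has about $2nr$ degrees of freedom. Exact completion needs somewhat more entries than this \cite{CR,SC}, and for fixed $r$ a large multiple of $n$ entries gives a small error \cite{KMO}. We are concerned with the point at which the sample first becomes useful at all.

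Saade, Krzakala and Zdeborov\'a \cite{SKZ} predicted by the cavity method that a spectral algorithm starts to work at $C(r)\,r$ entries per row, with $C(r)$ close to $1$. Thresholds of spectral algorithms in this very sparse regime were then established by Bordenave, Coste and Nadakuditi \cite{BCN} and by Stephan and Massouli\'e \cite{SM}. They are instances of the Kesten-Stigum bound \cite{KS}. These results leave open whether some other estimator works with fewer entries.

Matching lower bounds are known in related models. For dense noisy observations of a low-rank matrix there is an exact formula for the optimal error \cite{LM}, and for dense quadratic measurements a transition at half the number of degrees of freedom was found in a limit of small relative rank \cite{MTMKZ}. For sparse models with finitely many states the question is tied to reconstruction on trees \cite{MNS}. There the Kesten-Stigum bound is sharp for the Ising model \cite{BRZ,EKPS}. It is also sharp for the three-state and the ferromagnetic four-state Potts model, as shown first for large degree \cite{Sl,MSS} and recently for all degrees \cite{OA}, while it is not sharp for five or more states \cite{Sl}. For a related problem with spins on a sphere see \cite{EMP}.

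In matrix completion the spins are continuous and every observation is a hard constraint which carries infinite information, so these results do not apply. To our knowledge no matching lower bound was known for any rank $r\geq2$. We prove one for all large $r$.

Our proof uses an expected entropy as a Lyapunov function on the tree, as Formentin and K\"ulske \cite{FK} did with the symmetrized entropy and Gu and Polyanskiy \cite{GP} with the mutual information. We compute the contraction constant by the heat flow method of Carlen, Lieb and Loss \cite{CLL}, see also \cite{BCM}. Averaging over all directions turns their constant $2/r$ into $1/(r-1)$, which is optimal and yields the bound $r-1$. To reach $r$ we offset the excess in the contraction step against the redundancy between different children. Gu \cite{Gu} uses a second order compensation of this kind for binary spins on hypertrees. As in \cite{Sl}, a rough global estimate precedes the fine local one.

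The model and the theorems are presented in Section \ref{s2}, and all proofs are given in Section \ref{s3}.

\section{Model and result}\label{s2}

Fix $r\geq3$, and let $\s$ be the uniform distribution on the unit sphere $S\subset\R^r$. To each of $n$ rows and $n$ columns $v$ we attach a vector $\xi_v=R_vX_v$. The directions $X_v$ have law $\s$, the radii $R_v>0$ have a common law not depending on $n$, and all these variables are independent. We assume
$$\E R_v^2=1,\qquad \kappa:=\E R_v^4<\infty .$$
The matrix to be completed is $A_{vw}=\ip{\xi_v}{\xi_w}$, where $v$ is a row and $w$ a column. Each entry is revealed independently with probability $d/n$. Let ${\cal O}$ consist of the positions and the exact values of the revealed entries. The best possible relative reduction of the mean squared error is
\begin{equation}
\rho_n(d)=\frac{\E\,\big(\E[A_{vw}\,|\,{\cal O}]\big)^2}{\E A_{vw}^2}.
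\end{equation}
We say that {\em weak recovery} is impossible if $\rho_n(d)\to0$, and possible if $\liminf_n\rho_n(d)>0$.

\begin{thm}\label{main}
\begin{itemize}
\item[(a)] If $d\leq r-1$, weak recovery is impossible.
\item[(b)] There is an absolute constant $r_0$ such that, for $r\geq r_0$, weak recovery is impossible for all $d\leq r$.
\item[(c)] If $d>\kappa r$, weak recovery is possible.
\end{itemize}
In particular, for unit vectors and $r\geq r_0$, weak recovery is possible if and only if $d>r$.
\end{thm}

Parts (a) and (b) come from a statement about trees. Let $T$ be a Galton-Watson tree with Poisson$(d)$ offspring. Give its vertices independent spins $X_v$ of law $\s$, and label each edge $vw$ by $\ip{X_v}{X_w}$. Given the labels, the spins form a tree-indexed Markov chain. Let $\FF_k$ be generated by $T$, all labels, and all spins at depth at least $k$, and put $\FF_\infty=\bigcap_k\FF_k$. Write $X$ for the spin of the root, and
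\begin{equation}
M=\E\,\big|\E[X\,|\,\FF_\infty]\big|^2 .
\end{equation}

\begin{thm}\label{tree}
If $d\leq r-1$, or if $r\geq r_0$ and $d\leq r$, then $M=0$.
\end{thm}

{\bf Remark 1.} The new statements are (a) and (b). Part (c) is in substance known, with efficient algorithms \cite{BCN,SM}. We include a short proof by the path counting method of \cite{HS}.

\medskip
{\bf Remark 2. (On the offspring law.)} Theorem \ref{tree} uses the fluctuations of the degrees. On the tree with exactly $r$ children per vertex, each spin is determined by $r$ linear equations, so the root is recovered exactly.

\medskip
{\bf Remark 3. (On the scope.)} Parts (a) and (b) remain true for noisy or quantized entries, which carry less information. We do not compute $r_0$. For unit vectors and $3\leq r<r_0$ we only locate the threshold in $[r-1,r]$.

\medskip
{\bf Example 1 (Unit vectors.)} Here $\kappa=1$. For $r\geq r_0$ the critical number of revealed entries is $nr$, about half the number of degrees of freedom, and there is no recovery at the critical point itself.

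\medskip
{\bf Example 2 (Gaussian factors.)} If the $\xi_v$ have independent $N(0,1/r)$ coordinates, then $\kappa=1+2/r$. For $r\geq r_0$ the threshold lies in $[r,r+2]$. In the notation of the introduction, no method has $C(r)<1$.

\section{Proof}\label{s3}

Deleting subtrees at random lowers $d$ and discards information. It is therefore enough to prove Theorem \ref{tree} in two cases, namely $d=r-1$, and $d=r$ with $r$ large. We assume that one of them holds. The letters $C,c$ denote positive absolute constants which may change from line to line. Until we return to the matrix, $o(1)$ refers to $r\to\infty$.

Let $\tau$ be the law of one coordinate under $\s$. For a probability measure $\mu$ on $S$, let $D(\mu)$ be its relative entropy with respect to $\s$, and put
$$m=m(\mu)=\int x\,\mu(dx),\qquad \Sigma=\Sigma(\mu)=\int xx^{\top}\mu(dx)-\frac1rI .$$
Matrix norms are Frobenius norms, so $\|\Sigma\|\leq1$. Let $g_\mu(u,t)$ be the density with respect to $\s\otimes\tau$ of the image of $\s\otimes\mu$ under $(u,x)\mapsto(u,\ip ux)$. The {\em projected entropy} is
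\begin{equation}
h(\mu)=\int g_\mu\log g_\mu\;d\s\,d\tau ,
\end{equation}
with $h(\mu)=\infty$ if there is no density.

Let $\Pi_\ell$ be the projection onto the spherical harmonics of degree $\ell$. This space has dimension $N_\ell\geq\binom{\ell+r-2}{\ell}$, increasing in $\ell$, with $N_1=r$. Let $P_\ell$ be the Gegenbauer polynomials normalized by $P_\ell(1)=1$. Then $\int P_\ell P_k\,d\tau=\delta_{\ell k}/N_\ell$ and $\Pi_\ell\mu(u)=N_\ell\int P_\ell(\ip ux)\mu(dx)$. In double integrals we write $q=\ip x{x'}$. Put
$$\Psi_\ell(\mu)=\iint P_\ell(q)\,d\mu\,d\mu=\frac{\|\Pi_\ell\mu\|_2^2}{N_\ell},\qquad
\Psi_{\geq j}=\sum_{\ell\geq j}\Psi_\ell,\qquad\Psi=\Psi_{\geq1}.$$
Thus $\Psi_1=|m|^2$, $\Psi_2=\frac r{r-1}\|\Sigma\|^2$ and $\iint q^2d\mu\,d\mu=\|\Sigma\|^2+1/r$. If $\Psi(\mu)<\infty$, then $g_\mu$ exists, and
\begin{equation}\label{exp}
g_\mu(u,t)=\sum_{\ell\geq0}\Pi_\ell\mu(u)P_\ell(t),\qquad
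\|g_\mu-1\|_2^2=(1-\mu(S))^2+\Psi(\mu).
\end{equation}
This also holds for sub-probability measures. For probability measures Jensen's inequality gives $h\leq\log(1+\Psi)\leq\min(\Psi,\sqrt\Psi)$.

Let $f$ be the conditional law of $X$ given $\FF_\infty$. Its distribution $\pi$ is rotation invariant, and $M=\E|m(f)|^2$. We write $\hb=\E h(f)$. The following two propositions suffice for $d=r-1$.

\begin{prop}\label{proj} Projection inequality. If $D(\mu)<\infty$, then
$$G(\mu):=D(\mu)-(r-1)h(\mu)\geq0 .$$
For large $r$ we also have
\begin{equation}\label{stab}
\|\Sigma\|\leq C\Big(|m|^2+\frac{1+G(\mu)}r\Big).
\end{equation}
\end{prop}

\begin{prop}\label{rec} Entropy recursion. We have $\hb<\infty$ and
$$\E D(f)\leq d\,\hb-\frac{d^2M^2}{8r}.$$
\end{prop}

The factor $r-1$ in Proposition \ref{proj} cannot be increased. For the uniform law on a cap of radius $\eta\to0$, the entropies $D$ and $h$ grow like $(r-1)\log(1/\eta)$ and $\log(1/\eta)$. For $d=r$ we therefore need an inequality with a remainder, and an estimate of this remainder for $f$.

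\begin{prop}\label{sharp}
For every $\e>0$ there are $C_\e$ and $r_\e$ such that, for $r\geq r_\e$ and all probability measures $\mu$ on $S$,
$$h(\mu)\leq\frac1rD(\mu)+\e\,\Psi_2(\mu)+C_\e\Psi_{\geq3}(\mu).$$
\end{prop}

\begin{prop}\label{high}
If $d=r$ is large, then $\E\Psi_2(f)\leq CM^2$ and $\E\Psi_{\geq3}(f)\leq Cr^{-1/2}M^2$.
\end{prop}

We use three standard facts. The first is the variational inequality
\begin{equation}\label{DV}
D(\mu)\geq\int\varphi\,d\mu-\log\int e^\varphi d\s ,
\end{equation}
which holds for any reference measure in place of $\s$.

The second is Beckner's inequality \cite{Be}: a spherical harmonic $Y$ of degree $\ell$ satisfies
\begin{equation}\label{hyp}
\|Y\|_p\leq(p-1)^{\ell/2}\|Y\|_2\qquad(p\geq2).
\end{equation}
If $B$ is symmetric and traceless, then $Q_B(x)=r\ip x{Bx}$ is a harmonic of degree $2$ with $\|Q_B\|_2^2\leq2\|B\|^2$. Summing the exponential series gives, with $c_0=1/40$,
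\begin{equation}\label{quad}
\int e^{4|Q_B|}d\s\leq2\qquad\text{if }\|B\|\leq c_0 .
\end{equation}

The third is Laplace's formula $P_\ell(q)=\E\zeta^\ell$, where $\zeta=q+i\omega\sqrt{1-q^2}$ and $\omega$ is a coordinate of a uniform unit vector in $\R^{r-1}$. Here $1-|\zeta|^2=(1-q^2)(1-\omega^2)$, $\E\omega^2=1/(r-1)$ and $\E(1-\omega^2)^{-1}=1+1/(r-4)$. Since $\sum_{\ell\geq2}|\zeta|^\ell\leq2|\zeta|^2/(1-|\zeta|^2)$, we get for $r\geq8$
\begin{equation}\label{lap}
\sup_{\ell\geq2}|P_\ell(q)|\leq q^2+\frac2r,\qquad
\sum_{\ell\geq2}|P_\ell(q)|\leq\frac{2(q^2+2/r)}{1-q^2}.
\end{equation}

\bigskip
{\bf Proof of Proposition \ref{proj}.}
Let $E_u$ denote averaging over the orthogonal maps that fix $u$. Then $h(\mu)=\int D(E_u\mu)\,\s(du)$, and $E_u$ commutes with the heat flow $\mu\mapsto\mu^s$ on $S$. Along this flow $-\frac d{ds}D=J$, where $J(\varphi)=\int|\nabla\varphi|^2/\varphi\,d\s$.

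Let $\varphi$ be a smooth positive density, and let $e_u(x)$ be the unit tangent vector at $x$ pointing towards $u$. The gradient of $E_u\varphi$ is parallel to $e_u$, with component $E_u\ip{\nabla\varphi}{e_u}$. By Cauchy-Schwarz,
$$J(E_u\varphi)\leq\int\frac{\ip{\nabla\varphi}{e_u}^2}\varphi\,d\s .$$
For fixed $x$ and uniform $u$, the vector $e_u(x)$ is a uniform unit vector in a space of dimension $r-1$. Hence $\int J(E_u\varphi)\s(du)\leq J(\varphi)/(r-1)$, and $G(\mu^s)$ is non-increasing in $s>0$. It tends to $0$ as $s\to\infty$. As $s\downarrow0$, both entropies increase to their values at $\mu$, by lower semicontinuity. Thus $G(\mu)\geq G(\mu^s)\geq0$.

For \eqref{stab}, choose $s$ with $e^{-2(r-1)s}=\alpha:=c_0/8$. The heat flow multiplies $\Pi_\ell\mu$ by $e^{-\ell(\ell+r-2)s}$. So $\Psi_\ell(\mu^s)\leq\alpha^\ell\Psi_\ell(\mu)$, and $\|\Sigma(\mu^s)\|\geq\alpha\|\Sigma\|/2$ for large $r$. The first bound in \eqref{lap} gives
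$$h(\mu^s)\leq\Psi(\mu^s)\leq\alpha|m|^2+2\alpha^2(\|\Sigma\|+3/r).$$
We may assume $\Sigma\neq0$. Then \eqref{DV} and \eqref{quad}, with $\varphi=Q_B$ and $B=c_0\Sigma/\|\Sigma\|$, give $D(\mu^s)\geq4\alpha^2r\|\Sigma\|-\log2$. Therefore
$$G(\mu)\geq G(\mu^s)\geq2\alpha^2r\|\Sigma\|-\alpha r|m|^2-C,$$
which is \eqref{stab}. $\Cox$

\bigskip
{\bf Proof of Proposition \ref{rec}.}
Number the children of the root $1,\dots,N$. Let $T_i,X_i,\FF^i_k,f_i$ be the objects defined in the subtree of child $i$, and put $t_i=\ip X{X_i}$. The pairs $(X_i,f_i)$ are independent copies of $(X,f)$, and they are independent of $X$. At any finite depth the conditional law of $X$ is a point mass with positive probability. We first show that such singularities disappear in the limit.

\begin{lem}\label{fin}
We have $\hb<\infty$. Moreover $f$ is the conditional law of $X$ given $(t_i,f_i)_{i\leq N}$, and its density is $F/Z$, where
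\begin{equation}\label{bp}
F(x)=\prod_{i=1}^Ng_{f_i}(x,t_i),\qquad Z=\int F\,d\s .
\end{equation}
\end{lem}

{\bf Proof of Lemma \ref{fin}:}
Let $f^{(k)}$ be the law of $X$ given $\FF_k$, and $h_k(T)=\E[h(f^{(k)})\,|\,T]$. For fixed $T$ and an independent uniform $u$, this is the conditional mutual information $I(\ip uX;\FF_k\,|\,u)$. So it decreases to a limit $h_\infty(T)$, and $\hb\leq\E h_\infty(T)$. Also $h_k(T_i)=I(X;t_i,\FF^i_k)$.

Take a set $W$ of at most $r-2$ children, and reveal $O=(X_i,t_i)_{i\in W}$. This makes their subtrees irrelevant. Given $X$, the variable $O$ and the data of the other children are independent, so the chain rule gives
\begin{equation}\label{trim}
h_{k+1}(T)\leq I(\ip uX;O\,|\,u)+\sum_{i\notin W}h_k(T_i).
\end{equation}
The first term is at most its value $b_r$ for $|W|=r-2$, and $b_r<\infty$. Indeed, given $O$, the spin $X$ is then uniform on a circle. So $\ip uX$ has a shifted arcsine law, and the logarithm of its scale is integrable.

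Let $k\to\infty$ in \eqref{trim}. Put $p(a)=\P(h_\infty(T)>a)$, and take for $W$ the children with $h_\infty(T_i)>a$. For $a,j>0$ we obtain
\begin{equation}\label{tail}
p(b_r+ja)\leq\P(N>j)+\phi(p(a)),\qquad\phi(p):=\P(\text{Poisson}(dp)\geq r-1).
\end{equation}
We have $\phi(p)<p$ on $(0,1]$. For $d=r-1$ this is Markov's inequality, which is strict here. For large $d=r$, the central limit theorem gives $\phi\leq2/3$, and the second factorial moment gives $\phi(p)\leq\frac43p^2$. Letting $a\to\infty$ and then $j\to\infty$ in \eqref{tail} now shows that $p(a)\to0$.

Since $r\geq3$, we also have $\phi(p)\leq d^2p^2$. So for large $a$,
$$p(a^{3/2})\leq d^2p(a)^2+\P(N>\sqrt a-1).$$
Put $a_j=a_0^{(3/2)^j}$ with $a_0$ large. Induction gives $2d^2p(a_j)\leq\exp(-2^j)$. Hence $\E h_\infty(T)\leq a_0+\sum_ja_{j+1}p(a_j)<\infty$.

For \eqref{bp}, fix $T$ and take $k$ so large that all $h_k(T_i)$ are finite. Let $\Q$ be the law under which $X$, the $t_i$ and the configurations of the subtrees are independent, with their original marginals. On the $\s$-field generated by $X$ and all $t_i,\FF_k^i$, we have
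$$\frac{d\P}{d\Q}=\prod_ig_{f_i^{(k)}}(X,t_i).$$
The product and each factor are reverse $\Q$-martingales, so they converge almost surely and in $L^1$. Since $f_i^{(k)}\to f_i$ weakly, the limit of the $i$-th factor is $g_{f_i}(X,t_i)$. Thus the density on the $\s$-field generated by $X$ and $\FF_\infty$ is $F(X)$. Bayes' formula proves the lemma. $\Cox$

\medskip
We return to the proposition. Let $Y^s$ consist of a Poisson$(s)$ number of observations $Y_i=(t_i,f_i)$, and let $Y_0$ be one more. They are independent given $X$, and $I(X;Y_0)=\hb$. By Lemma \ref{fin}, $\E D(f)=I(X;Y^d)$. Differentiating the Poisson weights gives
$$\frac d{ds}I(X;Y^s)=I(X;Y_0\,|\,Y^s)=\hb-I(Y_0;Y^s).$$
So we have the identity
\begin{equation}\label{ident}
\E D(f)=d\,\hb-\int_0^dI(Y_0;Y^s)\,ds .
\end{equation}

Write $m_i=m(f_i)$ and $\hat m=\E[X\,|\,Y^s]$. Rotation invariance gives $\E m_im_i^\top=\E m_iX_i^\top=(M/r)I$. The measure $f_0$ is independent of $Y^s$, and $t_0$ has law $\tau$ given $f_0$. Hence $I(Y_0;Y^s)$ is the expected relative entropy, with respect to $\tau$, of the law of $t_0$ given $(f_0,Y^s)$. That law has mean $\ip{m_0}{\hat m}$. Since $\int e^{zt}\tau(dt)\leq e^{z^2/2r}$, the variational inequality yields
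$$I(Y_0;Y^s)\geq\frac r2\,\E\ip{m_0}{\hat m}^2=\frac M2\,\E|\hat m|^2 .$$
Put $y=sM/r\leq1$. The sum $V=\sum t_im_i$ over the observations in $Y^s$ satisfies $\E\ip{\hat m}V=\E\ip XV=y$ and $\E|V|^2=y+y^2$. By Cauchy-Schwarz, $\E|\hat m|^2\geq y/(1+y)\geq y/2$. Inserting this into \eqref{ident} proves Proposition \ref{rec}. $\Cox$

\bigskip
{\bf Proof of Proposition \ref{sharp}.}
We may assume that $D$ and $\Psi$ are finite. By Proposition \ref{proj},
$$h-\frac Dr\leq\frac hr\leq\frac{|m|^2+\Psi_2+\Psi_{\geq3}}r .$$
For $r\geq2/\e$ this proves the claim unless $\Psi_2<2|m|^2/(\e r)$, so we assume the latter. Together with $|m|^2\leq\|\Sigma\|+1/r$ it implies
$$|m|^2\leq K/r,\qquad\|\Sigma\|\leq K/r,$$
where $K$ depends only on $\e$. Put
$$\theta^2=|m|^4+\|\Sigma\|^2,\qquad B=\Sigma-mm^\top+\frac{|m|^2}rI .$$
Then $B$ is traceless, and $\|B\|^2=\|\Sigma\|^2-2\ip m{\Sigma m}+(1-1/r)|m|^4$. The terms $o(\theta^2)$ below are uniform in $\mu$ for fixed $\e$.

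{\em Upper bound for $h$.} Let $\psi(x)=x\log x-x+1$, so that $\psi(x)\leq(x-1)^2$. Whenever $1+y+z\geq0$,
\begin{equation}\label{taylor}
\psi(1+y+z)\leq\frac{y^2}2-\frac{y^3}6+\frac{y^4}{12}+yz+C\big(|y|^5+y^2|z|+z^2\big).
\end{equation}
For $|y|\leq1/2$ this follows by expanding in $y$ the upper bound $\psi(1+y)+z\log(1+y)+z^2/(1+y)$. For $|y|>1/2$ it follows from the upper bound $(y+z)^2$.

By \eqref{exp}, $g_\mu=1+a+b+z$, where
$$a=r\ip um\,t,\qquad b=\frac{rN_2}{r-1}\ip u{\Sigma u}P_2(t),$$
and $z$ is orthogonal to $a$ and $b$, with $\|z\|_2^2=\Psi_{\geq3}$. Applying \eqref{hyp} in each variable gives $\|a\|_5\leq C\theta^{1/2}$ and $\|b\|_5\leq C\theta$. With respect to $\s\otimes\tau$ we have $\int(a+b)^2=|m|^2+\Psi_2$, $\int a^3=0$, and
$$\int a^2b=\frac{2r}{r+2}\ip m{\Sigma m},\qquad\int a^4=\frac{9r^2}{(r+2)^2}|m|^4 .$$
All other terms of $(a+b)^3$ and $(a+b)^4$, and also $|a+b|^5$, have integral $O(\theta^{5/2})=o(\theta^2)$. Integrating \eqref{taylor} with $y=a+b$, we get
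\begin{equation}\label{up}
h\leq\frac{|m|^2}2+\frac{|m|^4}4+\frac{\|B\|^2}2+o(\theta^2)+C\theta\sqrt{\Psi_{\geq3}}+C\Psi_{\geq3}.
\end{equation}

{\em Lower bound for $D$.} Let $\Phi(s)=\int e^{st}\tau(dt)$ and $\lambda=\Phi'/\Phi$. The equation $\Phi''+(r-1)\Phi'/s=\Phi$ is equivalent to
$$\lambda(s)=s^{1-r}\int_0^sv^{r-1}(1-\lambda(v)^2)\,dv .$$
It gives $0\leq\lambda(s)\leq s/r$ for $s>0$, and two further substitutions give
\begin{equation}\label{bessel}
0\leq\lambda(s)-\frac sr+\frac{s^3}{r^2(r+2)}\leq\frac{2s^5}{r^5}.
\end{equation}
Take $s=r|m|$. Integrating \eqref{bessel} shows that
$$\frac1r\log\Phi(s)=\frac{|m|^2}2-\frac{|m|^4}4+o(\theta^2).$$

Let $\nu$ have density $e^{r\ip mx}/\Phi(s)$. Its second moment in each direction orthogonal to $m$ is $\lambda(s)/s$, so
$$\Sigma(\nu)=\Big(1-\frac{r\lambda(s)}s\Big)\Big(\frac{mm^\top}{|m|^2}-\frac Ir\Big).$$
The first factor is $|m|^2(1+o(1))$ by \eqref{bessel}. Hence $r^{-1}\int Q_B\,d\nu=\ip m{Bm}+o(\theta^2)$. The density of $\nu$ has $L^2$-norm at most $\Phi(2s)^{1/2}\leq e^K$. Using Cauchy-Schwarz, \eqref{hyp} and \eqref{quad}, we find
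$$\log\int e^{Q_B}d\nu\leq\int\big(Q_B+Q_B^2e^{|Q_B|}\big)d\nu\leq\int Q_B\,d\nu+Ce^K\theta^2 .$$
Now apply \eqref{DV} with $\varphi(x)=r\ip mx+Q_B(x)$. Since ${\rm tr}(B\Sigma)-\ip m{Bm}=\|B\|^2$, this gives
\begin{equation}\label{down}
\frac Dr\geq\frac{|m|^2}2+\frac{|m|^4}4+\|B\|^2-o(\theta^2).
\end{equation}

Subtract \eqref{down} from \eqref{up}. For any fixed $\eta\in(0,1)$ and large $r$ we obtain
$$h-\frac Dr\leq-\frac{\|B\|^2}2+\eta\theta^2+\frac C\eta\Psi_{\geq3}.$$
Finally $\theta^2\leq C(\|B\|^2+\Psi_2)$, because $(1-1/r)|m|^4=\|\Sigma-B\|^2$. A small enough $\eta$ proves the proposition. $\Cox$

\bigskip
{\bf Proof of Proposition \ref{high}.}
Now $d=r$ is large, and $m,\Sigma,\Psi$ refer to $f$ unless another argument is shown. Propositions \ref{proj} and \ref{rec} give $\E G(f)+rM^2/8\leq\hb$, and therefore
\begin{equation}\label{basic}
M^2\leq\frac{8\hb}r,\qquad\E\|\Sigma\|\leq C\Big(M+\frac{1+\hb}r\Big).
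\end{equation}
We show in turn that $\hb$ is small, that $\E\Psi$ is of order $1/r$, and that the higher harmonics are of second order. The first two steps use a geometric lemma. Let $\beta_j$ be the sum of the squares of $j$ coordinates of a uniform unit vector in $\R^r$.

\begin{lem}\label{geo}
Let $k\leq r-2$, and let $X,X_1,\dots,X_k$ be independent and uniform on $S$. Suppose the unit vector $X'$ is conditionally independent of $X$ given $(X_i,\ip X{X_i})_{i\leq k}$. Then $\ip X{X'}^2$ is stochastically dominated by $\beta_{k+1}$.
\end{lem}

{\bf Proof of Lemma \ref{geo}:}
Let $V$ be the span of the $X_i$, and let $X_V$ be the projection of $X$ onto $V$. Choose a unit vector $e\perp V$, as a function of $V$ and $X'$, with $X'\in V+\R e$. Then $\ip X{X'}^2\leq|X_V|^2+\ip Xe^2$. Given $V$, $X_V$ and $X'$, the direction of $X-X_V$ is uniform in $V^\perp$. So the right side has the law of $\beta_{k+1}$. $\Cox$

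\medskip
The variable $\beta_j$ has a beta distribution, and
\begin{equation}\label{beta}
\E(1-\beta_j)^{-p}=\prod_{i=1}^p\frac{r-2i}{r-j-2i}\qquad(p\in{\mathbb N},\ 2p<r-j).
\end{equation}
From now on $X'$ is a fresh sample from $f$. Given $f$, the pair $(X,X')$ has law $f\otimes f$, and under expectations $q$ stands for $\ip X{X'}$.

\begin{lem}\label{small}
We have $\hb\leq Cr^{-1/5}$.
\end{lem}

{\bf Proof of Lemma \ref{small}:}
Let $k_0=\lfloor r-\sqrt r\rfloor$. By conditional independence of the observations, $\E[D(f)\,|\,N]\leq N\hb$. So Proposition \ref{proj} and the central limit theorem give
$$\E[h(f);N>k_0]\leq\frac{\E[N;N>k_0]}{r-1}\,\hb=\frac{r\,\P(N\geq k_0)}{r-1}\,\hb\leq0.9\,\hb .$$
As $\hb$ is finite, it follows that $\hb\leq10\,\E[\sqrt\Psi;N\leq k_0]$.

In the second bound of \eqref{lap}, distinguish whether $1-q^2\geq r^{-3/5}$ or not. This gives
$$\Psi\leq|m|^2+2r^{3/5}\Big(\|\Sigma\|^2+\frac3r\Big)+4r^{-33/5}\iint(1-q^2)^{-12}df\,df .$$
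Lemma \ref{geo} applies given $N\leq k_0$. With \eqref{beta} it yields $\E[(1-q^2)^{-12};N\leq k_0]\leq Cr^6$. Take square roots term by term and use \eqref{basic}:
$$\hb\leq C\big(\sqrt M+r^{3/10}\E\|\Sigma\|+r^{-1/5}\big)\leq Cr^{-1/5}(1+\hb).$$
For large $r$ this proves the lemma. $\Cox$

\begin{lem}\label{chi}
We have $\chi:=\E\Psi\leq C/r$.
\end{lem}

{\bf Proof of Lemma \ref{chi}:}
Let $w(q)=1_{|q|>1/2}/(1-q^2)$, with $w(\pm1)=\infty$. By \eqref{lap},
\begin{equation}\label{wb}
\sum_{\ell\geq2}|P_\ell(q)|\leq C\big(q^2+1/r+w(q)\big).
\end{equation}
By \eqref{basic} and Lemma \ref{small}, $\E q^2\leq C(M+1/r)=o(1)$. The main task is to bound $\E w(q)$.

For $k\leq r/10$, Chernoff bounds for chi-squared variables give $\P(\beta_{k+1}>1/4)\leq e^{-cr}$. By Cauchy-Schwarz and \eqref{beta}, there is an absolute $\gamma>0$ such that, in the situation of Lemma \ref{geo},
\begin{equation}\label{few}
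\E\,w(\ip X{X'})^4\leq e^{-4\gamma r}\qquad(k\leq r/10).
\end{equation}
The case $k=0$ shows that $\int w\,d\tau\leq e^{-\gamma r}$.

Define $U_f(x)=\int w(\ip x{x'})f(dx')$ and $U=U_f(X)$. For $\Lambda\geq1$ put
$$p(\Lambda)=\P(U>\Lambda),\qquad v(\Lambda)=\E\min(U,\Lambda)\geq p(\Lambda).$$
Identify $f$ with its density. Since $\E(\log f(X))_+\leq\E D(f)+1\leq r\hb+1$, the event $f(X)>e^{\gamma r/2}$ has probability $o(1)$. The integral of $U$ over its complement is at most $e^{\gamma r/2}\int w\,d\tau$. Hence $v(1)=o(1)$.

Suppose that $v(\Lambda)\leq\eta$, where $\eta\leq1/400$ is an absolute constant fixed below. Call child $i$ {\em marked} if $U_{f_i}(X_i)>\Lambda$. The number $K_\Lambda$ of marked children is Poisson with mean $rp(\Lambda)$. Their spins are uniform and independent of $X$.

Let $f^\Lambda$ be the restriction of $f$ to $\{U_f\leq\Lambda\}$. Given $X$, the data $(t_i,f_i)$ of the unmarked children form a Poisson process, independent of the marked children, with intensity $r\,g_{f^\Lambda}(X,t)\,\tau(dt)\pi(df)$. Let $\Q'$ be the law obtained by replacing this process by an independent one of intensity $r\,\tau\otimes\pi$. The formula for Poisson likelihood ratios and rotation invariance give
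$$\E_{\Q'}\Big(\frac{d\P}{d\Q'}\Big)^2=\exp\big(r\,\E\|g_{f^\Lambda}-1\|_2^2\big).$$
We have $\E\iint w\,df^\Lambda df^\Lambda\leq v(\Lambda)$. So by \eqref{exp} and \eqref{wb},
$$\E\|g_{f^\Lambda}-1\|_2^2\leq p(\Lambda)+\E|q|+C\big(\E q^2+1/r+v(\Lambda)\big)\leq C\eta+o(1).$$
We fix $\eta$ so that this is at most $\gamma$ for large $r$.

Under $\Q'$ we draw $X'$ from all the data by the same measurable rule as under $\P$. Only the marked data then depend on $X$, so \eqref{few} applies given $K_\Lambda\leq r/10$. By Jensen's inequality and Cauchy-Schwarz,
\begin{equation}\label{U}
\E[U^2;K_\Lambda\leq r/10]\leq\E[w(q)^2;K_\Lambda\leq r/10]\leq e^{\gamma r/2}e^{-2\gamma r}\leq e^{-\gamma r}.
\end{equation}
The second factorial moment gives $\P(K_\Lambda>r/10)\leq200\,p(\Lambda)^2\leq p(\Lambda)/2$. With \eqref{U} and Markov's inequality we conclude that
$$v(\Lambda)\leq\eta\quad\Longrightarrow\quad p(\Lambda)\leq2e^{-\gamma r}\Lambda^{-2}.$$

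The function $v(\Lambda)=v(1)+\int_1^\Lambda p$ is continuous and non-decreasing. As long as it is at most $\eta$, it is at most $v(1)+2e^{-\gamma r}<\eta/2$. So it never reaches $\eta$, and we may let $\Lambda\to\infty$ in \eqref{U}. This gives $\E w(q)=\E U\leq e^{-\gamma r/2}$.

Now \eqref{wb} yields $\chi\leq C(M+1/r)$. Since $rM^2/8\leq\hb\leq\chi$, we get $M\leq C/r$, and the lemma follows. $\Cox$

\medskip
We can now estimate the higher harmonics. Put $M_\ell=\E\Psi_\ell$ and $H=\E\Psi_{\geq2}$, so that $\chi=M+H$. Let $\Gamma=\sum_{\ell\geq1}M_\ell P_\ell$. Then $|\Gamma|\leq\chi$.

Under $\Q$, let the data $(t_i,f_i)$ form a Poisson process of intensity $r\,\tau\otimes\pi$. With $F$ and $Z$ as in \eqref{bp}, their true law is $Z\cdot\Q$. By \eqref{exp} and rotation invariance, the integral of $g_f(x,t)g_f(x',t)$ against $\tau\otimes\pi$ is $1+\Gamma(\ip x{x'})$. Hence
$$\E_\Q F(x)F(x')=e^{r\Gamma(\ip x{x'})}.$$
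The coefficient of $P_\ell$ in this kernel is $\E_\Q\|\Pi_\ell F\|_2^2$. The kernel $e^{r\Gamma}-1-r\Gamma$ is positive definite, so its coefficients are non-negative. By Lemma \ref{chi} it is at most $C(r\Gamma)^2$. Evaluating it at $1$, and integrating it against $\tau$, we obtain
\begin{equation}\label{second}
\begin{split}
&V:=\E_\Q\|\Pi_{\geq2}F\|_2^2\leq rH+Cr^2\chi^2,\\
&\E_\Q(Z-1)^2\leq Cr^2\sum_{\ell\geq1}\frac{M_\ell^2}{N_\ell}\leq Cr\chi^2 .
\end{split}
\end{equation}

We split $\E\Psi_{\geq j}=\E_\Q[Z\,\Psi_{\geq j}(F/Z)]$, for $j=2,3$, according to the size of $Z$. The event $Z\geq1/2$ contributes at most $2V/N_j\leq CV/r^j$.

For the event $Z<1/2$ we need a bound that is linear in the density. Let $\varphi\in L^2(\s)$ be a probability density. By the dual form of \eqref{hyp} and H\"older's inequality,
$$\|\Pi_\ell\varphi\|_2^2\leq3^\ell\|\varphi\|_{4/3}^2\leq3^\ell\|\varphi\|_2 .$$
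The case $\ell=1$ implies $\|\varphi\|_2\leq4+\|\Pi_{\geq2}\varphi\|_2$. The cases $\ell=2,3$ give $\Psi_2(\varphi)+\Psi_3(\varphi)\leq Cr^{-2}\|\varphi\|_2$. By Cauchy-Schwarz in one variable,
$$\Psi_{\geq4}(\varphi)\leq\Big\|\sum_{\ell\geq4}P_\ell\Big\|_{L^2(\tau)}\|\varphi\|_2
=\Big(\sum_{\ell\geq4}\frac1{N_\ell}\Big)^{1/2}\|\varphi\|_2\leq Cr^{-2}\|\varphi\|_2 .$$
Therefore, when $0<Z<1/2$,
$$Z\,\Psi_{\geq2}(F/Z)\leq Cr^{-2}\big(1+\|\Pi_{\geq2}F\|_2\big)\leq C\big(r^{-3/2}+r^{-5/2}\|\Pi_{\geq2}F\|_2^2\big).$$
By \eqref{second} this event has $\Q$-probability at most $Cr\chi^2$. Altogether,
$$\E\Psi_{\geq j}\leq C\big(r^{-j}V+r^{-5/2}V+r^{-1/2}\chi^2\big)\qquad(j=2,3).$$

For $j=2$ this gives $H\leq CH/r+C\chi^2$. So $H\leq C\chi^2$ and $V\leq Cr^2\chi^2$. For $j=3$ it then gives $\E\Psi_{\geq3}\leq Cr^{-1/2}\chi^2$. Finally, $\chi\leq M+C\chi^2$ and $\chi\leq C/r$ imply $\chi\leq2M$. Proposition \ref{high} is proved. $\Cox$

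\bigskip
{\bf Proof of Theorem \ref{tree}.}
For $d=r-1$, Propositions \ref{proj} and \ref{rec} give
$$(r-1)\hb\leq\E D(f)\leq(r-1)\hb-\frac{d^2M^2}{8r}$$
with $\hb<\infty$. So $M=0$. For $d=r$, Propositions \ref{rec}, \ref{sharp} and \ref{high} give
$$\frac{M^2}8\leq\hb-\frac1r\E D(f)\leq C\big(\e+C_\e r^{-1/2}\big)M^2 ,$$
where $C$ does not depend on $\e$. Choose $\e$ with $C\e<1/16$, and then $r_0$ large. This forces $M=0$. $\Cox$

\bigskip
{\bf Proof of Theorem \ref{main}.}
Now $r$ and $d$ are fixed and $n\to\infty$. Fix a row $v$ and a column $w$, and note that $\E A_{vw}^2=1/r$. The revealed positions form a bipartite random graph which is independent of the vectors.

For (a) and (b), reveal all radii. This can only increase $\rho_n$, and it reduces the problem to unit vectors. Fix $k$. With probability tending to $1$, the ball of radius $k$ around $v$ does not contain $w$ and can be coupled to agree with the first $k$ generations of $T$. Reveal also all spins at distance at least $k$ from $v$. On this event the conditional law of $X_v$ is $f^{(k)}$, and the conditional mean of $A_{vw}$ is $\ip{m(f^{(k)})}{X_w}$. Hence
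$$\limsup_n\rho_n(d)\leq r\,\E|m(f^{(k)})|^2 .$$
As $k\to\infty$ the right side tends to $rM$, which is $0$ by Theorem \ref{tree}.

For (c), put $p=d/n$, and let $L$ be the least odd integer with $(d/\kappa r)^L\geq n$. There are $(1+o(1))n^{L-1}$ self-avoiding paths $\omega$ of length $L$ from $v$ to $w$ in the complete bipartite graph. Let $\hat A$ be the average over these paths of
$$W_\omega=\prod_{e\in\omega}\frac rp\,A_e\,1_{e\text{ revealed}} .$$
From $\E\xi\xi^\top=I/r$ we get $\E[\hat AA_{vw}]=1$. By Cauchy-Schwarz, $\rho_n(d)\geq r/\E\hat A^2$, so it remains to bound $\E\hat A^2$.

We have $\E W_\omega^2\leq(\kappa r/p)^L$. So the pairs $\omega=\omega'$ contribute at most $(1+o(1))\,n(\kappa r/d)^L\leq1+o(1)$.

If $\omega\neq\omega'$, their intersection consists of a subpath containing $v$, a subpath containing $w$, and $j\geq0$ further subpaths. Any of these may be a single vertex. If there are $k$ common edges, then there are $k+j$ common interior vertices, and the radii contribute $\kappa^{k+j}$. Integrating out a direction that belongs to only one of the paths joins its two inner products into one and gives a factor $1/r$. We bound the remaining unsquared inner products by $1$ in absolute value. The squared inner products on the common edges have expected product $r^{-k}$. Thus
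$$|\E W_\omega W_{\omega'}|\leq r^2\,(\kappa r/p)^k(\kappa r^2)^j .$$

Given $\omega$, there are at most $(k+1)(2L^3)^jn^{L-1-k-j}$ such paths $\omega'$. Indeed, we choose the length, the orientation and the two positions of each of the $j$ subpaths, then the length of the subpath at $v$, and then the vertices not on $\omega$. It follows that
$$\E\hat A^2\leq(1+o(1))\Big(1+r^2\sum_{k\geq0}(k+1)\Big(\frac{\kappa r}d\Big)^k\sum_{j\geq0}\Big(\frac{2\kappa r^2L^3}n\Big)^j\Big).$$
This is bounded, because $d>\kappa r$ and $L=O(\log n)$. Theorem \ref{main} is proved. $\Cox$

\end{document}
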